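\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[left=2.7cm,right=2.7cm,top=3cm,bottom=3cm]{geometry}

\newcommand{\R}{\mathbb R}
\DeclareMathOperator{\diver}{div}
\DeclareMathOperator{\tr}{tr}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\title[A short proof of the classification]{A short proof of the classification of positive $\mathcal D^{1,p}(\R^N)$-solutions to the critical $p$-Laplace equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\thanks{\it 2020 Mathematics Subject Classification: 35J92, 35B33, 35B50}

\begin{document}

\begin{abstract}
We give a short proof that, for all $1<p<N$, the positive solutions of $-\Delta_pu=u^{p^*-1}$ in $\mathcal D^{1,p}(\R^N)$ are the Aubin--Talenti functions. Beyond standard regularity theory, it rests on the second derivative test at a single point and on Young's inequality.
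\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This note is concerned with the weak solutions of
\[
\mathcal P^*:\qquad
\begin{cases}
-\Delta_pu=u^{p^*-1}&\text{in }\R^N,\\
u>0&\text{in }\R^N,\\
u\in\mathcal D^{1,p}(\R^N).
\end{cases}
\]
Here $1<p<N$, $p^*=\frac{Np}{N-p}$, and $\mathcal D^{1,p}(\R^N)$ consists of the functions in $L^{p^*}(\R^N)$ with gradient in $L^p(\R^N)$. The problem is solved by the extremals of the Sobolev inequality found by Aubin \cite{Au} and Talenti \cite{Ta},
\begin{equation}\label{bubble}
U_{\lambda,x_0}(x):=\left[\frac{\lambda_0\,\lambda^{\frac1{p-1}}}{\lambda^{\frac p{p-1}}+|x-x_0|^{\frac p{p-1}}}\right]^{\frac{N-p}p},
\qquad
\lambda_0:=N^{\frac1p}\Big(\frac{N-p}{p-1}\Big)^{\frac{p-1}p},
\end{equation}
where $\lambda>0$ and $x_0\in\R^N$.

\medskip
\noindent For $p=2$, Caffarelli, Gidas and Spruck \cite{CGS} showed that there are no other solutions. For $p\ne2$ this was proved by Damascelli, Merch\'an, Montoro and Sciunzi \cite{DMMS} when $\frac{2N}{N+2}\le p<2$, by V\'etois \cite{Ve} when $1<p<2$, and by Sciunzi \cite{Sc} when $2<p<N$. These three papers use moving planes, and the last two also need sharp decay estimates.

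\medskip
\noindent A second approach uses integral identities in the tradition of Obata \cite{Ob} and Serrin--Zou \cite{SZ}. It was introduced for $\mathcal P^*$ by Ciraolo, Figalli and Roncoroni \cite{CFR} and developed in \cite{CMR,Ou,SW}. It requires second order regularity across the critical set of $u$, and weighted integral estimates at infinity. More recently Zhang \cite{Zh} removed the finite energy assumption for all $1<p<N$, with a proof that starts from a maximum principle (see \cite{WYZ} for equations with a gradient term). He, Sun and Wang \cite{HSW} extended his result to manifolds with nonnegative Ricci curvature.

\medskip
\noindent Our purpose is to prove the finite energy classification by elementary means.

\begin{theorem}\label{main}
Let $1<p<N$. Every solution of $\mathcal P^*$ equals $U_{\lambda,x_0}$ for some $\lambda>0$ and some $x_0\in\R^N$.
\end{theorem}

After a translation and a dilation we have $u(0)=\max u=1$. The proof then has three parts.

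\begin{itemize}
\item[i)] In Section \ref{sec2} (Theorem \ref{gradient}) we show that
\begin{equation}\label{sharp}
\frac{N(p-1)}{N-p}\,|\nabla u|^p+u^{p^*}\le u^{\frac{(N-1)p}{N-p}}\qquad\text{in }\R^N.
\end{equation}
If this failed, an explicit auxiliary function would attain its maximum at a point where $\nabla u\neq0$. There $u$ is smooth, and the second derivative test gives a contradiction.

\item[ii)] In Section \ref{sec3} we integrate \eqref{sharp} along rays and get $u\ge U_{\lambda_0,0}$.

\item[iii)] One test function shows that this inequality is an equality.
\end{itemize}

\medskip
\noindent Several of the ingredients are known. The left side of \eqref{sharp} is a multiple of the classical $P$-function of \cite{PP,Mo,CaGaSe}. Its quotient by the right side is a multiple of $\Delta_p(u^{-p/(N-p)})$, the function studied in \cite{Ou,SW}, and Lemma \ref{contact} is a one-point version of the differential inequality of \cite{SW}. Part iii) is Picone's inequality \cite{AH}.

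The closest works are \cite{Zh} and \cite{HSW}, which both prove \eqref{sharp} for bounded solutions. Zhang obtains it from a maximum principle with a multiplier defined by an ODE. He then reaches equality through a tangent analysis at the extremum, a barrier in a punctured ball and a propagation argument. In \cite[Lemma 3.1 and Corollary 3.3]{HSW} the bound comes from a barrier of size $1/u$, a Cheng--Yau estimate and a Moser iteration. That paper also combines a radial comparison with Picone's inequality, in quantitative form \cite[Proposition 4.1]{HSW}, as a step towards a Harnack inequality.

The contribution of this note is the following shortcut. When one works with $u$ itself, a barrier of size $1/u$ controls infinity as soon as $u$ and $\nabla u$ tend to zero, at no matter what rate. This is automatic in $\mathcal D^{1,p}(\R^N)$. Thus \eqref{sharp} reduces to a computation at one noncritical point, where only an eigenvalue inequality is needed, and ii)--iii) finish the proof at once. We use no decay rate, logarithmic gradient estimate, blow-up argument, strong comparison principle or classification of radial solutions. We need no information on the critical set of $u$, and all $p\in(1,N)$ are treated together.

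\section{Preliminary results and the gradient estimate}\label{sec2}

Let $u$ be a solution of $\mathcal P^*$. Since $C_c^\infty(\R^N)$ is dense in $\mathcal D^{1,p}(\R^N)$, we have
\begin{equation}\label{weak}
\int_{\R^N}|\nabla u|^{p-2}\nabla u\cdot\nabla\varphi\,dx=\int_{\R^N}u^{p^*-1}\varphi\,dx
\qquad\text{for all }\varphi\in\mathcal D^{1,p}(\R^N).
\end{equation}
We quote three standard regularity results.

\begin{itemize}
\item[(a)] $u\in L^\infty(\R^N)$. See \cite{Se}, and \cite[Section 2.1]{CFR} for this equation.

\item[(b)] If $-\Delta_pv=g$ weakly in a ball $B_2(y)$ and $|v|,|g|\le M$, then $\|v\|_{C^{1,\theta}(B_1(y))}\le C$, where $\theta\in(0,1)$ and $C$ depend only on $N,p,M$. See \cite{Di,To}.

\item[(c)] $u$ is of class $C^\infty$ in the open set $\{\nabla u\ne0\}$, where the equation is locally uniformly elliptic. See \cite[Chapter 4]{LU}.
\end{itemize}
We work with the $C^1$ representative of $u$, which is positive at every point \cite{Va}.

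By (a) and (b), $u$ and $\nabla u$ are uniformly continuous in $\R^N$. As $u\in L^{p^*}$ and $\nabla u\in L^p$, it follows that
\begin{equation}\label{vanish}
u(x)\to0\quad\text{and}\quad\nabla u(x)\to0\qquad\text{as }|x|\to\infty.
\end{equation}
In particular $u$ attains its maximum. We call $u$ \emph{normalized} if $u(0)=\max u=1$.

Throughout the paper we write
\[
a:=\frac p{N-p},\qquad m:=\frac{(N-1)p}{N-p},\qquad H:=(m-1)|\nabla u|^p+u^{p^*},
\]
so that \eqref{sharp} reads $H\le u^m$. The exponents satisfy
\begin{equation}\label{exponents}
p^*=m+a=p(a+1),\qquad m=\frac{N-1}N\,p^*,\qquad m-1=\frac{p-1}p\,p^*.
\end{equation}
The next lemma contains the only computation with higher derivatives.

\begin{lemma}\label{contact}
Let $u$ be a normalized solution of $\mathcal P^*$. Let $\omega:(0,1]\to(0,\infty)$ be smooth, and put $\mu(t):=\omega(t)-t\omega'(t)$. Suppose that $H\le\omega(u)^m$ in $\R^N$, with equality at a point $\bar x$ where $\nabla u(\bar x)\ne0$. Then
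\begin{equation}\label{contactineq}
\mu'(u)\,|\nabla u|^p\le u^{p^*-1}\mu(u)\qquad\text{at }\bar x.
\end{equation}
\end{lemma}

\begin{proof}
By (c), $u$ is smooth near $\bar x$. There we set $f:=u^{p^*-1}$ and
\[
X:=|\nabla u|^{p-2}\nabla u,\qquad
A:=|\nabla u|^{p-2}\Big(I+(p-2)\frac{\nabla u\otimes\nabla u}{|\nabla u|^2}\Big),\qquad
B:=(\partial_jX_i)_{i,j}=A\,D^2u.
\]
The matrix $A$ is symmetric and positive definite, $A\nabla u=(p-1)X$, and the equation says that $\tr B=\diver X=-f$.

Let $G:=\omega^m$. Below, $G$, $\omega$, $\mu$ and their derivatives are evaluated at $u$. By \eqref{exponents} we have $\nabla H=p^*\big((p-1)D^2u\,X+f\nabla u\big)$, and so
\[
Y:=\frac1{p-1}\,A\nabla\big(H-G(u)\big)=p^*(BX+fX)-G'X.
\]
Since
\[
\diver(BX)=\sum_{i,j}\partial_i(X_j\,\partial_jX_i)=\tr(B^2)-X\cdot\nabla f,
\qquad
\diver(fX)=X\cdot\nabla f-f^2,
\]
we obtain
\begin{equation}\label{divY}
\diver Y=p^*\big(\tr(B^2)-f^2\big)-G''|\nabla u|^p+fG'.
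\end{equation}
The function $H-G(u)$ has a maximum at $\bar x$, so its gradient vanishes there and its Hessian is negative semidefinite. Hence $Y=0$ and $\diver Y\le0$ at $\bar x$. From now on we work at this point.

Put $y:=G'/p^*$. The relation $Y=0$ means that $BX=(y-f)X$, so $y-f$ is an eigenvalue of $B$. All eigenvalues of $B$ are real, because $B$ is similar to the symmetric matrix $A^{1/2}D^2u\,A^{1/2}$. As $\tr B=-f$, the other $N-1$ eigenvalues add up to $-y$. By the Cauchy--Schwarz inequality and \eqref{exponents},
\[
p^*\big(\tr(B^2)-f^2\big)\ge p^*\Big((y-f)^2+\frac{y^2}{N-1}-f^2\Big)=\frac{(G')^2}m-2fG'.
\]
Thus \eqref{divY} and $\diver Y\le0$ give $G''|\nabla u|^p\ge (G')^2/m-fG'$. Substituting $G=\omega^m$ and dividing by $m\omega^{m-1}$, we find
\[
\omega''|\nabla u|^p+(m-1)|\nabla u|^p\,\frac{(\omega')^2}{\omega}\ge\omega^{m-1}(\omega')^2-u^{p^*-1}\omega'.
\]
At the contact point $(m-1)|\nabla u|^p=\omega^m-u^{p^*}$, so the terms $\omega^{m-1}(\omega')^2$ cancel. What remains is
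\[
\omega''|\nabla u|^p\ge u^{p^*-2}\Big(\frac{(u\omega')^2}\omega-u\omega'\Big)
=u^{p^*-2}\Big(\frac{\mu^2}\omega-\mu\Big)\ge-u^{p^*-2}\mu.
\]
Since $\mu'=-u\omega''$, multiplication by $-u$ gives \eqref{contactineq}.
\end{proof}

\begin{theorem}\label{gradient}
If $u$ is a normalized solution of $\mathcal P^*$, then $H\le u^m$ in $\R^N$.
\end{theorem}

\begin{proof}
Suppose not. Then $H^{1/m}/u>\tau$ at some point $x_1$, for some $\tau>1$. Fix $K>0$ with
\begin{equation}\label{K}
Ka\,(\tau^m-1)>m-1,
\end{equation}
and define
\[
\phi(t):=\int_t^1\frac{e^{Ks^a}}{s^2}\,ds\ \ge\ \frac1t-1\ \ge\ 0\qquad\text{for }0<t\le1.
\]
Take $\varepsilon>0$ so small that the continuous function
\[
\Phi:=\frac{H^{1/m}}u-\varepsilon\phi(u)
\]
satisfies $\Phi(x_1)>\tau$. By \eqref{vanish}, both $H$ and $u$ tend to zero at infinity, and therefore
\[
\Phi\le\frac{H^{1/m}-\varepsilon}u+\varepsilon\longrightarrow-\infty\qquad\text{as }|x|\to\infty.
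\]
So $\Phi$ attains its maximum $c>\tau$ at some point $\bar x$. In other words $H\le\omega(u)^m$ in $\R^N$, with equality at $\bar x$, where
\[
\omega(t):=t\big(c+\varepsilon\phi(t)\big)\ge\tau t.
\]
Since $u\le1$, we have $u^{p^*}\le u^m$. Hence
\begin{equation}\label{noncritical}
(m-1)|\nabla u|^p=\omega(u)^m-u^{p^*}\ge(\tau^m-1)\,u^m>0\qquad\text{at }\bar x.
\end{equation}
In particular Lemma \ref{contact} applies, with $\mu(t)=-\varepsilon t^2\phi'(t)=\varepsilon e^{Kt^a}$. It gives $Ka\,u^{a-1}|\nabla u|^p\le u^{p^*-1}$ at $\bar x$, that is,
\[
Ka\,|\nabla u|^p\le u^m\qquad\text{at }\bar x.
\]
Together with \eqref{noncritical}, this contradicts \eqref{K}.
\end{proof}

\section{Classification of the solutions}\label{sec3}

We now compare $u$ with the normalized member of the family \eqref{bubble},
\[
U(x):=U_{\lambda_0,0}(x)=\Big(1+\big(|x|/\lambda_0\big)^{\frac p{p-1}}\Big)^{-1/a}.
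\]

\begin{theorem}\label{normalized}
If $u$ is a normalized solution of $\mathcal P^*$, then $u=U$.
\end{theorem}

\begin{proof}
\emph{Step 1. We have $u\ge U$ in $\R^N$.}

The function $v:=u^{-a}-1$ is nonnegative and of class $C^1$, and $v(0)=0$. By \eqref{exponents} and Theorem \ref{gradient},
\[
|\nabla v|^p=a^pu^{-p^*}|\nabla u|^p\le\frac{a^p}{m-1}\big(u^{m-p^*}-1\big)=\frac{a^p}{m-1}\,v.
\]
Hence, for every $\delta>0$,
\[
\Big|\nabla(v+\delta)^{\frac{p-1}p}\Big|^p\le\Big(\frac{p-1}p\Big)^p\frac{a^p}{m-1}
=\frac1N\Big(\frac{p-1}{N-p}\Big)^{p-1}=\lambda_0^{-p}.
\]
Integrating along the segment from $0$ to $x$ and letting $\delta\to0$, we get $v(x)^{\frac{p-1}p}\le|x|/\lambda_0$. This is the inequality $u(x)\ge U(x)$.

\medskip
\noindent\emph{Step 2. We have $u=U$ in $\R^N$.}

Let $h:=U/u$, so that $0<h\le1$ by Step 1, and let $\varphi:=U^p/u^{p-1}$. Then
\[
0<\varphi\le U,\qquad\nabla\varphi=p\,h^{p-1}\nabla U-(p-1)\,h^p\,\nabla u,
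\]
and so $\varphi\in\mathcal D^{1,p}(\R^N)$. By Young's inequality,
\[
|\nabla u|^{p-2}\nabla u\cdot\nabla\varphi\le p\,\big(h|\nabla u|\big)^{p-1}|\nabla U|-(p-1)\big(h|\nabla u|\big)^p\le|\nabla U|^p.
\]
We use $\varphi$ as a test function in \eqref{weak}, and $U$ as a test function in its own equation. This gives
\[
\int_{\R^N}u^{p^*-p}\,U^p\,dx\le\int_{\R^N}|\nabla U|^p\,dx=\int_{\R^N}U^{p^*-p}\,U^p\,dx<\infty.
\]
Since $p^*>p$ and $u\ge U>0$, and both functions are continuous, we conclude that $u=U$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $u$ be a solution of $\mathcal P^*$. By \eqref{vanish} it has a maximum point $x_0$. With $s:=u(x_0)^{-a}$, the function $x\mapsto s^{1/a}u(x_0+sx)$ is a normalized solution of $\mathcal P^*$. It equals $U_{\lambda_0,0}$ by Theorem \ref{normalized}, and scaling back gives $u=U_{s\lambda_0,\,x_0}$.
\end{proof}

\end{document}
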